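\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=0mm,label=(\alph*)}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}

\title{\bf Globally rigid graphs are fully reconstructible:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is globally rigid in $\RR^d$ if a generic placement of its vertices in $\RR^d$ can be recovered, up to congruence, from the graph and the lengths of its edges. It is fully reconstructible in $\CC^d$ if the graph itself can be recovered from the unlabeled edge lengths of a generic placement, even when the number of vertices is not given. Garamv\"olgyi, Gortler and Jord\'an proved that for $d\geq 2$ and graphs on at least $d+2$ vertices, the first property implies the second.

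We give a short proof of this theorem, using linear algebra and derivations of the field $\CC$. It needs no algebraic geometry and no induction on the dimension. The earlier theorem of Gortler, Theran and Thurston, in which the number of vertices is given, is obtained as a consequence rather than assumed.
\end{abstract}

\section{Introduction}

Placing the vertices of a graph $G=(V,E)$ in space by a map $p:V\to\RR^d$ gives a \emph{framework} $(G,p)$, in which each edge has a Euclidean length. When the $d|V|$ coordinates of $p$ are algebraically independent over $\QQ$, the framework is called \emph{generic}. The graph $G$ is \emph{globally rigid in $\RR^d$} if, for generic $p$, every placement of $V$ in $\RR^d$ that gives each edge the same length as $p$ does is the image of $p$ under an isometry.

In unlabeled reconstruction we receive the edge lengths as a bare list of numbers, and the graph has to be found as well. Gortler, Theran and Thurston \cite{GTT} proved that for $d\geq 2$, a globally rigid graph on $n\geq d+2$ vertices is determined by $n$ and the edge lengths of a generic framework. They asked whether $n$ can be left out of the data, provided that only generic frameworks compete; in current terminology, whether such a graph is \emph{fully reconstructible}. Garamv\"olgyi and Jord\'an \cite{GJ} settled the planar case. Garamv\"olgyi, Gortler and Jord\'an \cite{GGJ} then showed that for each $d\geq 2$,
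\begin{center}
\emph{every graph on at least $d+2$ vertices that is globally rigid in $\RR^d$\\ is fully reconstructible in $\CC^d$.}
\end{center}

The proof in \cite{GGJ}, which is the only one we know of, has two layers. The lower layer is the theorem of \cite{GTT}, proved by induction on $d$ through a study of the Gauss fibers of the variety of squared edge lengths. The upper layer shows that a competing graph must have exactly $n$ vertices. It uses Gauss fibers again, together with a theorem on the connectivity of the rigidity matroid and an inequality between the spaces of infinitesimal motions in three consecutive dimensions. The case $d=2$ is imported from \cite{GJ}.

Here we replace both layers by one argument of about two pages that works in all dimensions. The squared edge lengths of a competing framework are the sum of $d$ contributions, one from each coordinate axis. We express these contributions as quadratic forms in the edge vectors of $(G,p)$, with symmetric $d\times d$ matrices $A_1,\dots,A_d$ that add up to the identity. Differentiation shows that $A_i^2=A_i$, and taking traces shows that each $A_i$ has rank one. We can therefore take square roots, which makes the problem linear, and it follows that the two graphs have the same cut space.

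We rely on four standard results: the necessary conditions for global rigidity due to Asimow and Roth \cite{AR}, Hendrickson \cite{hend}, and Gortler, Healy and Thurston \cite{GHT}, and Whitney's theorem on $3$-connected graphs \cite{whitney}. None of them concerns unlabeled lengths, and all four are already inputs to \cite{GTT}.

Several steps have earlier counterparts. Finishing with Whitney's theorem is an idea from \cite{GT,GTT}; compare also the treatment of the line in \cite{CGT}. Equation \eqref{eq:T} below is a version of Connelly's observation \cite{connelly} that equivalent generic frameworks have the same stresses. Lemma \ref{lemma:invariant} and the matrices $A_i$ correspond to the description of Gauss fibers by affine images and symmetric matrices in \cite[Section 4]{GTT}. Linearizing algebraic relations by derivations is a classical device, used in matroid theory by Ingleton \cite{ingleton}. The step that appears to be new is the idempotence argument in Lemma \ref{lemma:square}.

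Section \ref{section:prelims} sets up the notation and states the results we quote. The proof is in Section \ref{section:main}, and Section \ref{section:examples} records some consequences.

\section{Preliminaries}\label{section:prelims}

All graphs are finite and simple and have at least one edge. For a finite set $E$, we multiply vectors in $\CC^E$ coordinatewise, so that $zw$ and $z^2$ are again vectors in $\CC^E$. For $d$-tuples $\xi=(\xi_1,\dots,\xi_d)$ and $\eta=(\eta_1,\dots,\eta_d)$ of such vectors and a matrix $A\in\CC^{d\times d}$, we define a vector $\xi\cdot\eta\in\CC^E$ and a $d$-tuple $A\xi$ by
\[
\xi\cdot\eta=\sum_{i=1}^d\xi_i\eta_i,\qquad (A\xi)_i=\sum_{j=1}^d A_{ij}\xi_j.
\]
Then $A\xi\cdot\eta=\xi\cdot A^T\eta$. Complex conjugation is never used.

\subsection{Complex frameworks and cut spaces}

Let $G=(V,E)$ be a graph with an arbitrary orientation. For $f\in\CC^V$, define $\delta f\in\CC^E$ by $\delta f(e)=f(v)-f(u)$, where $e$ is directed from $u$ to $v$. The subspace $X=\delta(\CC^V)$ of $\CC^E$ is the \emph{cut space} of $G$. If $G$ is connected, then $\ker\delta$ consists of the constant functions and $\dim X=|V|-1$.

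A \emph{framework in $\CC^d$} is a pair $(G,p)$ with $p:V\to\CC^d$, and genericity is defined as in the real case. Let $p_1,\dots,p_d\in\CC^V$ be the coordinate functions of $p$. We call
\[
x=(x_1,\dots,x_d)=(\delta p_1,\dots,\delta p_d)\in X^d
\]
the \emph{edge tuple} of $(G,p)$. The \emph{squared length} of an edge $e$ is $\sum_i x_i(e)^2$, so the vector of all squared edge lengths is $x\cdot x$.

A set $F\subseteq E$ is the edge set of a forest exactly when the coordinate projection $X\to\CC^F$ is onto. Thus the cut space determines the forests of $G$, and for $3$-connected graphs these determine the graph.

\begin{theorem}[Whitney \cite{whitney}; see also {\cite[Section 5.3]{oxley}}]\label{theorem:whitney}
Let $G$ be a $3$-connected graph and $H$ a graph without isolated vertices. Let $\psi:E(G)\to E(H)$ be a bijection such that $F\subseteq E(G)$ forms a forest if and only if $\psi(F)$ does. Then $\psi$ is \emph{induced by an isomorphism}, that is, there is an isomorphism $\varphi:V(G)\to V(H)$ with $\psi(uv)=\varphi(u)\varphi(v)$ for all $uv\in E(G)$.
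\end{theorem}

\subsection{The rigidity matrix and stresses}

The \emph{rigidity matrix} of $(G,p)$ is the matrix of the linear map $(\CC^V)^d\to\CC^E$ that sends $(f_1,\dots,f_d)$ to $\sum_i x_i\,\delta f_i$. Its column space is
\[
T=\{x\cdot\xi:\xi\in X^d\}.
\]
A \emph{stress} of $(G,p)$ is a vector $\omega\in\CC^E$ with $\sum_e\omega(e)t(e)=0$ for all $t\in T$. Its \emph{stress matrix} is the symmetric matrix $\Omega\in\CC^{V\times V}$ defined by
\[
g^T\Omega f=\sum_{e\in E}\omega(e)\,\delta f(e)\,\delta g(e)\qquad (f,g\in\CC^V).
\]
The kernel of $\Omega$ contains $p_1,\dots,p_d$ and the all-ones vector $\mathbf 1$.

\begin{theorem}\label{theorem:known}
Let $d\geq1$, let $G$ be a graph on $n\geq d+2$ vertices that is globally rigid in $\RR^d$, and let $(G,p)$ be a generic framework in $\CC^d$. Then
\begin{enumerate}
\item (Hendrickson \cite{hend}) $G$ is $(d+1)$-connected;
\item (Asimow and Roth \cite{AR}) the rigidity matrix of $(G,p)$ has rank $dn-\binom{d+1}{2}$;
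\item (Gortler, Healy and Thurston \cite[Theorem 1.14]{GHT}) $(G,p)$ has a stress whose stress matrix has rank $n-d-1$.
\end{enumerate}
\end{theorem}

The cited papers give (b) and (c) for a real generic framework $(G,p')$. To pass to $p$, extend the coordinates of $p'$ and of $p$ to transcendence bases of $\CC$ over $\QQ$. This yields a field automorphism of $\CC$ that takes $p'$ to $p$. It takes stresses of $(G,p')$ to stresses of $(G,p)$ and preserves the rank of every matrix.

\subsection{Derivations}

A \emph{derivation} is an additive map $D:\CC\to\CC$ with $D(ab)=(Da)b+a(Db)$ for all $a,b\in\CC$. We apply derivations entrywise to vectors, tuples and matrices. The product rule then holds for each of the products $zw$, $\xi\cdot\eta$ and $A\xi$. The next lemma says that a generic framework can be differentiated in any direction.

\begin{lemma}\label{lemma:derivation}
Let $G$ be any oriented graph, $X$ its cut space, and $x$ the edge tuple of a generic framework $(G,p)$ in $\CC^d$. Then every derivation maps $X$ into $X$, and for every $\xi\in X^d$ there is a derivation $D$ with $Dx=\xi$.
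\end{lemma}

\begin{proof}
Additivity gives $D(\delta f)=\delta(Df)$, which proves the first claim. For the second, it is therefore enough to show that $D$ can be prescribed freely on the coordinates $t_1,\dots,t_m$ of $p$. Extend these to a transcendence basis $\mathcal B$ of $\CC$ over $\QQ$. In characteristic zero, derivations extend to algebraic extensions \cite[Chapter VIII, \S5]{lang}, so the partial derivative $\partial/\partial t_k$ on $\QQ(\mathcal B)$ extends to a derivation $\partial_k$ of $\CC$. For any $c_1,\dots,c_m\in\CC$, the derivation $\sum_k c_k\partial_k$ sends each $t_k$ to $c_k$.
\end{proof}

\subsection{Unlabeled reconstruction}

Frameworks $(G,p)$ and $(H,q)$ in $\CC^d$ are \emph{length-equivalent} under a bijection $\psi:E(G)\to E(H)$ if $e$ and $\psi(e)$ have the same squared length for all $e\in E(G)$.

\begin{definition}[\cite{GGJ}]\label{def:full}
A graph $G$ without isolated vertices is \emph{fully reconstructible in $\CC^d$} if the following holds for every graph $H$ without isolated vertices: whenever generic frameworks $(G,p)$ and $(H,q)$ in $\CC^d$ are length-equivalent under $\psi$, the bijection $\psi$ is induced by an isomorphism. If $H$ ranges instead over the graphs on $|V(G)|$ vertices, we obtain the definition of a \emph{strongly reconstructible} graph.
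\end{definition}

\section{Reconstruction of globally rigid graphs}\label{section:main}

We first show that the edge lengths determine the cut space, and then deduce the main theorem.

\subsection{The edge lengths determine the cut space}

Throughout this subsection $d\geq1$, the graph $G=(V,E)$ has $n\geq d+2$ vertices and is globally rigid in $\RR^d$, and $(G,p)$ and $(H,q)$ are generic frameworks in $\CC^d$ that are length-equivalent under $\psi$. Nothing else is assumed about $H$.

We identify $E(H)$ with $E$ via $\psi$ and orient both graphs arbitrarily. Let $X,Y\subseteq\CC^E$ be the cut spaces of $G$ and $H$, and let $x\in X^d$ and $y\in Y^d$ be the edge tuples of the two frameworks. Length-equivalence means that
\begin{equation}\label{eq:lengths}
x\cdot x=y\cdot y.
\end{equation}
Let $P=\Span(x_1,\dots,x_d)\subseteq X$ and, as before, $T=\{x\cdot\xi:\xi\in X^d\}$. Our first lemma restates Theorem \ref{theorem:known} in this notation.

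\begin{lemma}\label{lemma:rigid}\leavevmode
\begin{enumerate}
\item The vectors $x_1,\dots,x_d$ are linearly independent, and $P\neq X$.
\item If $\xi,\xi'\in X^d$ and $x\cdot\xi=x\cdot\xi'$, then $\xi-\xi'\in P^d$.
\item If $A\in\CC^{d\times d}$ is symmetric and $x\cdot Ax=x\cdot x$, then $A=I$.
\item If $z\in X$ and $zw\in T$ for all $w\in X$, then $z\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By genericity, $\mathbf 1,p_1,\dots,p_d$ are linearly independent. As $G$ is connected, it follows that $x_1,\dots,x_d$ are linearly independent, while $\dim X=n-1>d$. This is (a).

By Theorem \ref{theorem:known}(b), the kernel of the map $\xi\mapsto x\cdot\xi$ on $X^d$ has dimension $d(n-1)-dn+\binom{d+1}{2}=\binom d2$. The tuples $Sx$ with $S$ skew-symmetric lie in this kernel, and by (a) they form a space of dimension $\binom d2$. So they are the whole kernel, and (b) follows. In (c), we find that $A-I$ is skew-symmetric as well as symmetric, hence zero.

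For (d), write $z=\delta f$ and take $\Omega$ as in Theorem \ref{theorem:known}(c). For every $g\in\CC^V$ we have $\delta f\,\delta g\in T$, and so $g^T\Omega f=0$. Thus $f\in\ker\Omega=\Span(\mathbf 1,p_1,\dots,p_d)$, and $z\in P$.
\end{proof}

Now we bring in the second framework. Applying a derivation $D$ to \eqref{eq:lengths} gives
\begin{equation}\label{eq:first}
x\cdot Dx=y\cdot Dy.
\end{equation}
By Lemma \ref{lemma:derivation}, as $D$ varies, $Dx$ ranges over $X^d$ and $Dy$ ranges over $Y^d$. Hence
\begin{equation}\label{eq:T}
T=\{y\cdot\eta:\eta\in Y^d\}.
\end{equation}
The same lemma lets us choose, for $1\leq i,j\leq d$, a derivation $D_{ij}$ with
\[
D_{ij}y_i=y_j\qquad\text{and}\qquad D_{ij}y_k=0\quad\text{for }k\neq i.
\]

\begin{lemma}\label{lemma:invariant}
Each $D_{ij}$ maps $P$ into $P$.
\end{lemma}

\begin{proof}
Write $D=D_{ij}$. For $\eta\in Y^d$ we have $D(y\cdot\eta)=y_j\eta_i+y\cdot D\eta$, so $D$ maps $T$ into $T$ by \eqref{eq:T}. Let $z\in P$. For every $w\in X$, both $zw$ and $z\,Dw$ lie in $T$, and therefore
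\[
(Dz)w=D(zw)-z\,Dw\in T.
\]
Since $Dz\in X$, Lemma \ref{lemma:rigid}(d) gives $Dz\in P$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lemma:square}
There is a vector $z\in P$ with $y_1^2=z^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:invariant}, $D_{ii}x=B_ix$ for some $B_i\in\CC^{d\times d}$. Let $A_i=\frac12(B_i+B_i^T)$. Taking $D=D_{ii}$ in \eqref{eq:first}, we obtain
\begin{equation}\label{eq:forms}
y_i^2=x\cdot B_ix=x\cdot A_ix\qquad(1\leq i\leq d).
\end{equation}
Summing over $i$ and using \eqref{eq:lengths} and Lemma \ref{lemma:rigid}(c) gives $A_1+\dots+A_d=I$. Since $A_i$ is symmetric, applying an arbitrary derivation $D$ to \eqref{eq:forms} gives
\begin{equation}\label{eq:second}
y_i\,Dy_i=x\cdot\bigl(A_i\,Dx+\tfrac12(DA_i)x\bigr).
\end{equation}

We claim that $A_i^2=A_i$. Fix $i$ and let $\xi\in X^d$. By Lemma \ref{lemma:derivation} there is a derivation $D$ with $Dx=\xi$, and then a derivation $D'$ with $D'y_i=Dy_i$ and $D'y_k=0$ for $k\neq i$. Put $\xi'=D'x\in X^d$. The choice of $D'$ ensures that
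\[
y_i\,Dy_i=y_i\,D'y_i=y\cdot D'y.
\]
Rewriting the first two expressions by \eqref{eq:second} and the third by \eqref{eq:first}, we get
\[
x\cdot\bigl(A_i\xi+\tfrac12(DA_i)x\bigr)=x\cdot\bigl(A_i\xi'+\tfrac12(D'A_i)x\bigr)=x\cdot\xi'.
\]
The tuples $(DA_i)x$ and $(D'A_i)x$ belong to $P^d$, so Lemma \ref{lemma:rigid}(b) yields
\[
A_i\xi\equiv A_i\xi'\equiv\xi'\pmod{P^d}.
\]
As $A_i$ maps $P^d$ into itself, we conclude that $A_i^2\xi\equiv A_i\xi'\equiv A_i\xi$. Thus $(A_i^2-A_i)\xi\in P^d$ for every $\xi\in X^d$. By Lemma \ref{lemma:rigid}(a) there is a vector $w\in X\setminus P$. Taking for $\xi$ the tuple with $w$ in position $k$ and zeros elsewhere shows that the $k$th column of $A_i^2-A_i$ vanishes, for each $k$. This proves the claim.

The rank of an idempotent matrix equals its trace, so
\[
\rank A_1+\dots+\rank A_d=\tr I=d.
\]
Since $q$ is generic, each $y_i$ is non-zero, and by \eqref{eq:forms} so is each $A_i$. Hence all $d$ ranks are equal to one. Being symmetric of rank one, $A_1$ has the form $aa^T$ with $a\in\CC^d$, and \eqref{eq:forms} becomes $y_1^2=(a_1x_1+\dots+a_dx_d)^2$.
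\end{proof}

\begin{theorem}\label{theorem:cutspace}
The graph $H$ can be oriented so that $X=Y$.
\end{theorem}

\begin{proof}
With $z$ as in Lemma \ref{lemma:square}, we have $y_1(e)=\pm z(e)$ for every $e\in E$. Reversing an edge $e$ of $H$ changes the sign of $y_1(e)$ and does not affect $P$. So we may orient $H$ in such a way that $y_1=z\in P$.

Lemma \ref{lemma:invariant}, applied with this orientation, gives $y_j=D_{1j}y_1\in P$ for all $j$. Thus $y=Mx$ for some $M\in\CC^{d\times d}$. Now $x\cdot M^TMx=y\cdot y=x\cdot x$, so $M^TM=I$ by Lemma \ref{lemma:rigid}(c), and $x=M^Ty$. In particular, $x_1\in Y$ and $y_1\in X$.

By Lemma \ref{lemma:derivation}, every vector of $X$ has the form $Dx_1$ for some derivation $D$, and derivations map $Y$ into $Y$. Hence $X\subseteq Y$. In the same way, $y_1\in X$ gives $Y\subseteq X$.
\end{proof}

\subsection{Global rigidity implies full reconstructibility}

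We can now deduce the theorem of Garamv\"olgyi, Gortler and Jord\'an \cite[Theorem 3.6]{GGJ}.

\begin{theorem}\label{theorem:main}
For $d\geq2$, every graph $G$ on at least $d+2$ vertices that is globally rigid in $\RR^d$ is fully reconstructible in $\CC^d$.
\end{theorem}

\begin{proof}
Let $H$ be a graph without isolated vertices, and let $(G,p)$ and $(H,q)$ be generic frameworks in $\CC^d$ that are length-equivalent under $\psi$. By Theorem \ref{theorem:cutspace}, for suitable orientations $\psi$ identifies the cut spaces of $G$ and $H$, and hence also their forests. Since $d\geq2$, the graph $G$ is $3$-connected by Theorem \ref{theorem:known}(a). By Theorem \ref{theorem:whitney}, $\psi$ is induced by an isomorphism.
\end{proof}

\section{Consequences and an example}\label{section:examples}

The result of \cite{GTT} on which the original proof was built is now a corollary.

\begin{corollary}
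For $d\geq2$, every graph $G$ on at least $d+2$ vertices that is globally rigid in $\RR^d$ is strongly reconstructible in $\CC^d$.
\end{corollary}

\begin{proof}
Let $(G,p)$ and $(H,q)$ be generic and length-equivalent under $\psi$, with $|V(H)|=|V(G)|$. Delete the isolated vertices of $H$. By Theorem \ref{theorem:main}, $\psi$ is induced by an isomorphism from $G$ to the remaining graph. Counting vertices shows that none were deleted.
\end{proof}

The other main result of \cite{GGJ} states that the $d$-dimensional rigidity matroid of such a graph is connected. We have not used it, and for $d\geq2$ it follows from Theorem \ref{theorem:main} and the observation in \cite[Theorem 3.7]{GGJ} that fully reconstructible graphs have connected rigidity matroids.

The hypothesis $d\geq2$ served only to make $G$ $3$-connected. Since $3$-connected graphs are globally rigid in $\RR^1$, the same proof shows that they are fully reconstructible in $\CC^1$, a result of \cite{GJ}. The role of the hypothesis $n\geq d+2$ can be seen in the following example.

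\begin{example}
Let $d\geq2$ and let $G$ be the complete graph $K_{d+1}$, which is globally rigid in $\RR^d$. The squared edge lengths of a generic framework $(G,p)$ are algebraically independent over $\QQ$. So are those of a generic framework $(H,q)$, where $H$ is a matching with $\binom{d+1}{2}$ edges. After applying a suitable automorphism of $\CC$ to $q$, the two frameworks are length-equivalent, so $G$ is not fully reconstructible. The only assertion of Lemma \ref{lemma:rigid} that fails here is $P\neq X$. Without it, the congruences modulo $P^d$ in the proof of Lemma \ref{lemma:square} carry no information.
\end{example}

\end{document}
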